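\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\erdos}{Erd\H os}
\newcommand{\jonson}{J\'onsson}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cat}{{}^\frown}
\newcommand{\restrict}{\mathord\upharpoonright}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hull}{\operatorname{Hull}}
\newcommand{\cof}{\operatorname{cf}}
\newcommand{\seq}[1]{\langle\,#1\,\rangle}
\newcommand{\set}[1]{\{\,#1\,\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newenvironment{case}[2]{\par\smallskip\noindent{\bf Case~#1 }({\sl #2\/}).\quad}{\par\smallskip}

\begin{document}
\title{J\'onsson Cardinals, Ramsey Cardinals,\\ and the Least Weakly Compact Cardinal}
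\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if $\kappa$ is a Ramsey cardinal then there is a generic
extension in which $\kappa$ is the least weakly compact cardinal and is
Rowbottom, and hence \jonson.

Thus a weakly compact \jonson{} cardinal need not be Ramsey, and need
not even satisfy $\kappa\to(\omega)^{<\omega}_2$. The large cardinal
hypothesis is optimal.
\end{abstract}

\section{Introduction}

Ramsey cardinals are \jonson, and inner model theory gives considerable
support to the converse. Kunen \cite{kunen} proved the converse in
$L[\mu]$. Mitchell \cite{mitchell79} (see also \cite{djk}) showed that
if there is no inner model with a measurable cardinal then every
\jonson{} cardinal is Ramsey in the core model, and in \cite{mitchell99}
he proved the same for regular \jonson{} cardinals and Steel's core
model, assuming that this model exists and that there is no inner model
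with a Woodin cardinal. The problem with which \cite{mitchell99} opens
is whether a \jonson{} cardinal has to be Ramsey in $V$ itself.

Some assumption on the cardinal is needed, since a \jonson{} cardinal
can be singular \cite{prikry}, or at most $2^\omega$ \cite{devlin}.
These examples fail to be Ramsey for reasons unrelated to infinite sets
of indiscernibles. The natural way to exclude such reasons is to assume
weak compactness, which provides large homogeneous sets in each finite
dimension separately. This leads to the question, which we believe is
due to Welch, whether every weakly compact \jonson{} cardinal is Ramsey.
There is a precedent for a positive answer, since a weakly compact
cardinal which is virtually Ramsey is Ramsey
\cite[Proposition~6.7]{gitman-welch}. On the other hand, the reflection
theorems of Tryba \cite{tryba}, Woodin and Shelah \cite{shelah413} for
regular \jonson{} cardinals (see \cite{ahmed}) give nothing beyond weak
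compactness.

In this note we show that the answer is negative, and that a weakly
compact \jonson{} cardinal can be as small as weak compactness allows.
We first recall the definitions.

\begin{defn}
A cardinal $\kappa$ is \emph{\jonson} if every structure on $\kappa$ in
a countable language has a proper elementary substructure of
cardinality $\kappa$. A cardinal $\kappa>\omega_1$ is \emph{Rowbottom}
if for every $\mu<\kappa$ and $f\colon[\kappa]^{<\omega}\to\mu$ there is
$Z\subseteq\kappa$ of cardinality $\kappa$ such that $f$ takes only
countably many values on $[Z]^{<\omega}$.
\end{defn}

Every Rowbottom cardinal is \jonson{} \cite[\S8]{kanamori}.

\begin{thm}[Main Theorem]\label{t.main}
Suppose that $\kappa$ is a Ramsey cardinal. Then there is a partial
order $P$ of cardinality $\kappa$ which forces the following statements:
\begin{enumerate}
\item $\kappa$ is the least weakly compact cardinal.
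\item For every $f\colon[\kappa]^{<\omega}\to\kappa$ and every
$\mu<\kappa$ there is a set $Z\subseteq\kappa$ of cardinality $\kappa$
such that $Z$ is closed under $f$ and $Z\cap\mu$ is countable. In
particular $\kappa$ is Rowbottom and \jonson.
\end{enumerate}
\end{thm}

By a theorem of Reinhardt and Silver \cite[\S9]{kanamori}, any cardinal
satisfying $\kappa\to(\omega)^{<\omega}_2$ has a weakly compact cardinal
below it. So in the extension some coloring of $[\kappa]^{<\omega}$ with
two colors has no infinite homogeneous set. In particular $\kappa$ is
not Ramsey, and is not $\delta$-\erdos{} for any infinite $\delta$.
Since the theorem of \cite{mitchell79} yields an inner model with a
Ramsey cardinal from any \jonson{} cardinal, we get the exact
consistency strength:

\begin{cor}
The following statements are equiconsistent over ZFC:
\begin{enumerate}
\item There is a Ramsey cardinal.
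\item There is a weakly compact \jonson{} cardinal which is not Ramsey.
\item The least weakly compact cardinal exists and is Rowbottom.
\end{enumerate}
\end{cor}

Cody, Gitik, Hamkins and Schanker \cite{cghs} have shown that the least
weakly compact cardinal can be unfoldable, weakly measurable and nearly
$\theta$-supercompact. Those properties are preserved by lifting
elementary embeddings. Here the Ramsey property is necessarily
destroyed, and we construct the \jonson{} substructures directly.

The ingredients of our forcing are familiar. It adds a nonreflecting
stationary set and many Cohen subsets at each inaccessible cardinal
below $\kappa$. The number of Cohen subsets is chosen generically, as
in Woodin's fast function forcing (see \cite{hamkins}). The idea of
continuing all the branches of a tree by Cohen generics indexed by
indiscernibles comes from Harrington's proof of the Halpern--L\"auchli
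theorem, and from Shelah's version of it at a measurable cardinal
\cite{shelah288} (see also \cite{dlm,dobrinen-hathaway}).

In the rest of the introduction we define the forcing, prove clause~(1)
of the main theorem, and collect the facts we need about indiscernibles.
Throughout, $\kappa$ is a Ramsey cardinal in $V$, ``inaccessible'' means
strongly inaccessible, and stronger conditions are smaller.

\subsubsection*{The forcing}

Suppose that $\alpha$ is inaccessible and $\lambda\ge\alpha$. Let
$S(\alpha)$ be the set of functions $s\colon\gamma\to2$, with
$\gamma<\alpha$, such that $s^{-1}\{1\}\cap\beta$ is nonstationary in
$\beta$ for every $\beta\le\gamma$ of uncountable cofinality. Let
$C(\alpha,\lambda)$ be the set of partial functions from
$\lambda\times\alpha$ to $V_\alpha$ of cardinality less than $\alpha$.
Both are ordered by extension, and we set
\[ Q(\alpha,\lambda)=S(\alpha)\times C(\alpha,\lambda). \]
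This forcing has the $\alpha^+$-chain condition by the $\Delta$-system
lemma, and the coordinatewise union of a descending $\omega$-sequence of
conditions is a condition.

If $q=(s,c)$ then we write $q^+=(s\cat0,c)$. A sequence of conditions
$q_\nu$ is \emph{marked} if $q_{\nu+1}\le q_\nu^+$ for each $\nu$, and
$q_\nu$ is the union of its predecessors whenever $\nu$ is a limit. The
union of a marked sequence of limit length less than $\alpha$ is a
condition, because its first coordinate vanishes on the closed
unbounded set formed by the lengths of the earlier first coordinates.

\begin{defn}
We define $P_\gamma$ by recursion on the inaccessible cardinals
$\gamma\le\kappa$. A condition is a function $p$ whose domain is a set
of inaccessible cardinals below $\gamma$, with $\dom p\cap\beta$ bounded
in $\beta$ for each inaccessible $\beta\le\gamma$. For $\alpha\in\dom p$
the value $p(\alpha)$ is a pair $(\lambda^p_\alpha,\dot q^p_\alpha)$
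such that
\begin{enumerate}
\item $\alpha\le\lambda^p_\alpha<\gamma$, and $\lambda^p_\alpha<\beta$
for every $\beta\in\dom p$ above $\alpha$;
\item $\dot q^p_\alpha$ is a $P_\alpha$-name which every condition
forces to be in $Q(\alpha,\lambda^p_\alpha)$, and it has least rank
among the names forced to be equal to it.
\end{enumerate}
We set $p'\le p$ if $\dom p\subseteq\dom p'$ and for each
$\alpha\in\dom p$ we have $\lambda^{p'}_\alpha=\lambda^p_\alpha$ and
$p'\restrict\alpha\Vdash\dot q^{p'}_\alpha\le\dot q^p_\alpha$. Finally,
$P=P_\kappa$.
\end{defn}

Lemma~\ref{l.closure} below shows, as part of the recursion, that
$\alpha$ remains inaccessible after forcing with $P_\alpha$. Note that
$P$ is definable over $V_\kappa$ and that $P_\gamma=P\cap V_\gamma$.

Fix $\alpha\le\lambda<\gamma$ with $\alpha$ and $\gamma$ inaccessible.
Let $P_{\alpha,\lambda}$ be the set of conditions $r$ such that
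$\alpha=\max\dom r$ and $\lambda^r_\alpha=\lambda$. This is the two step
iteration $P_\alpha*\dot Q(\alpha,\lambda)$, and we write
$e_{\alpha,\lambda}$ for its weakest condition. A \emph{tail} is a
condition $t\in P_\gamma$ whose domain lies above $\lambda$, so that the
extensions of $e_{\alpha,\lambda}$ are the conditions $r\cup t$ with
$r\in P_{\alpha,\lambda}$ and $t$ a tail. A generic filter containing
$e_{\alpha,\lambda}$ restricts to generic filters on
$P_{\alpha,\lambda}$ and on $P_\alpha$.

For tails we write $t'\le^*t$ if
$e_{\alpha,\lambda}\cup t'\le e_{\alpha,\lambda}\cup t$. This implies
that $r\cup t'\le r\cup t$ for all $r\in P_{\alpha,\lambda}$. A tail $t$
\emph{reduces} a dense open set $D\subseteq P_\gamma$ if
$\set{r\in P_{\alpha,\lambda}:r\cup t\in D}$ is dense in
$P_{\alpha,\lambda}$. We define $t^+$, unions of tails, and marked
sequences of tails coordinatewise, using the order $\le^*$. Thus the
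domain of a union is the union of the domains, and at $\beta$ it names
the union of the conditions named at $\beta$ if this is a condition, and
the trivial condition otherwise. In the next lemma an ordinal is
\emph{small} if it is less than every inaccessible cardinal above
$\lambda$. In particular $|P_{\alpha,\lambda}|$ is small.

\begin{lem}\label{l.closure}
Let $\alpha$, $\lambda$ and $\gamma$ be as above.
\begin{enumerate}
\item The union of a marked sequence of tails of small limit length is a
$\le^*$-lower bound for it. Descending $\omega$-sequences have lower
bounds, both in $P_\gamma$ and in the order $\le^*$.
\item If $\cd$ is a family of dense open subsets of $P_\gamma$ and
$|\cd|$ is small, then every tail has a $\le^*$-extension which reduces
every member of $\cd$.
\item If $G\subseteq P_\gamma$ is generic and $e_{\alpha,\lambda}\in G$
then every $\lambda$-sequence of ordinals in $V[G]$ belongs to
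$V[G\cap P_{\alpha,\lambda}]$.
\end{enumerate}
Furthermore, for every inaccessible $\gamma\le\kappa$ and generic
$G\subseteq P_\gamma$, the cardinal $\gamma$ is inaccessible in $V[G]$
and every member of $V_\gamma^{V[G]}$ has a name in $V_\gamma$.
\end{lem}

\begin{proof}
We use induction on $\gamma$. Let $t$ be the union of a marked sequence
$\seq{t_\nu:\nu<\theta}$. Since $\theta$ is small, $\dom t$ is bounded
in each inaccessible cardinal, so $t$ is a tail. By induction on
$\beta\in\dom t$, the condition $(e_{\alpha,\lambda}\cup t)\restrict\beta$
extends each $(e_{\alpha,\lambda}\cup t_\nu)\restrict\beta$. Hence it
forces that the conditions named at $\beta$, starting from the first
$\nu$ with $\beta\in\dom t_\nu$, form a marked sequence of length less
than $\beta$, whose union is therefore a condition. The same induction
works for $\omega$-sequences, and this proves clause~(1).

For clause~(2), enumerate $P_{\alpha,\lambda}\times\cd$ as
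$\seq{(r_\nu,D_\nu):\nu<\theta}$ with $\theta$ a small limit ordinal. We
build a marked sequence starting from the given tail. Given $t_\nu$,
choose $r'\cup t'\le r_\nu\cup t_\nu^+$ in $D_\nu$. Let $t_{\nu+1}$ have
the same domain and the same ordinals $\lambda_\beta$ as $t'$. At
$\beta$, let it name the condition named by $t'$ if $r'$ is in the
generic filter, and otherwise the condition named by $t_\nu^+$ (or the
trivial condition, if $\beta\notin\dom t_\nu$). An induction on $\beta$
shows that $r'\cup t_{\nu+1}\le r'\cup t'$ and that
$t_{\nu+1}\le^*t_\nu^+$. The union of the sequence is as required.

Clause~(3) follows by reducing the dense open sets which decide the
values of the sequence.

For the last statement, suppose first that $\gamma$ is a limit of
inaccessible cardinals. Then by density $G$ contains conditions
$e_{\alpha,\lambda}$ with $\alpha$ arbitrarily large below $\gamma$, and
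the statement follows from clause~(3). Otherwise the inaccessible
cardinals below $\gamma$ are bounded by some $\beta_0<\gamma$. If a
condition $p$ has $\lambda^p_\alpha\ge\beta_0$ for some $\alpha$, then
no extension of $p$ uses an ordinal $\lambda$ above $\lambda^p_\alpha$.
It follows that below each of a dense set of conditions the forcing is
contained in some $V_\beta$ with $\beta<\gamma$, and again the statement
follows.
\end{proof}

\begin{lem}\label{l.wc}
Suppose that $G\subseteq P$ is generic. Then in $V[G]$ the cardinal
$\kappa$ is weakly compact, and every inaccessible $\alpha<\kappa$ has a
stationary subset which does not reflect. Hence $\kappa$ is the least
weakly compact cardinal of $V[G]$.
\end{lem}

\begin{proof}
Suppose that $\alpha<\kappa$ is inaccessible in $V[G]$. No $p\in G$ has
$\beta<\alpha\le\lambda^p_\beta$ with $\beta\in\dom p$, since then
$2^\beta\ge\alpha$ in $V[G]$. Any condition without such a $\beta$ can
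be extended to have $\alpha$ in its domain, so $e_{\alpha,\lambda}\in G$
for some $\lambda$. The subset of $\alpha$ added by $S(\alpha)$ does not
reflect. To see that $Q(\alpha,\lambda)$ forces it to be stationary,
take a name for a closed unbounded set, and choose a descending sequence
of conditions $(s_n,c_n)$ such that $(s_{n+1},c_{n+1})$ forces some
ordinal between the lengths of $s_n$ and $s_{n+1}$ into this set. Then
$((\bigcup_n s_n)\cat1,\bigcup_n c_n)$ is a condition which forces the
two sets to meet. The set remains stationary in $V[G]$ by
lemma~\ref{l.closure}(3).

Since $\kappa$ is inaccessible in $V[G]$, it remains to verify the tree
property. Let $\dot T\subseteq V_\kappa$ be a name for a $\kappa$-tree
$T$ on $\kappa$. Since $\kappa$ is weakly compact in $V$, there are
transitive models $M$ and $N$ of $\mathrm{ZFC}^-$, of cardinality
$\kappa$ and closed under sequences of length less than $\kappa$, with
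$V_\kappa,\dot T\in M$ and an elementary embedding $j\colon M\to N$ with
critical point $\kappa$ (see \cite[\S\S1--2]{gitman}). We apply
lemma~\ref{l.closure} in $N$ to $j(P)$, with $\alpha=\lambda=\kappa$.
By the closure of $N$ we can build in $V$ a marked sequence
$\seq{t_\nu:\nu<\kappa}$ of tails such that each dense open subset of
$j(P)$ in $N$ is reduced by some $t_\nu$.

The model $N[G]$ contains $V_\kappa^{V[G]}$, and each subset of $N$ in
$V[G]$ of cardinality less than $\kappa$ is covered by a member of $N$
of cardinality less than $\kappa$. So $N[G]$ is closed in $V[G]$ under
sequences of length less than $\kappa$. Using another marked sequence
we get $H\in V[G]$ which is generic over $N[G]$ for
$Q(\kappa,\kappa)^{N[G]}$. The conditions $r\cup t_\nu$, for $r\in G*H$
and $\nu<\kappa$, generate an $N$-generic filter on $j(P)$ which
contains $G=j[G]$. Thus $j$ extends to $M[G]$, and any node of $j(T)$ on
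level $\kappa$ determines a cofinal branch of $T$ in $V[G]$.
\end{proof}

\subsubsection*{Indiscernibles and their hulls}

Tuples of indiscernibles are always taken in increasing order.

\begin{lem}\label{l.indisc}
Let $\ca_0$ be a structure with universe $V_\kappa$, in a countable
language, whose relations include $\in$ and a well ordering $\lhd$ of
$V_\kappa$. Then there are an expansion $\ca$ of $\ca_0$, in a countable
language, and an unbounded set $I\subseteq\kappa$ of inaccessible
cardinals with the following properties:
\begin{enumerate}
\item[\rm(I1)] $V_i\prec\ca$ for each $i\in I$.
\item[\rm(I2)] If $i\in I$ then any two tuples of the same length from
$I\setminus i$ satisfy the same formulas in $\ca$ with parameters from
$V_i$.
\item[\rm(I3)] For each formula $\varphi(x,z_1,\dots,z_n)$, the set
$\varphi^*$ of those $x$ such that $\ca\models\varphi(x,\vec z)$
whenever $\vec z\in[I]^n$ and $x\in V_{z_1}$ is definable in $\ca$
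without parameters.
\end{enumerate}
\end{lem}

\begin{proof}
The existence of an unbounded set $I$ satisfying (I1) and (I2) for
$\ca_0$ is the standard fact that Ramsey cardinals have good sets of
indiscernibles \cite{baumgartner,dodd}. The members of $I$ are strong
limit cardinals by (I1). If they were singular, then by (I2) they would
all have the same cofinality, and their $\lhd$-least cofinal sequences
would all be equal, which is impossible.

Let $\ca$ be obtained by adding the relation $\varphi^*$ for each
formula $\varphi(\vec x,\vec z)$ of $\ca_0$. We claim that every
relation definable in $\ca$ without parameters is one of these.
Negations and conjunctions are handled by (I2) and dummy variables. For
quantifiers, the relation $\exists y\,\varphi^*(y,\vec x)$ is $\psi^*$,
where $\psi(\vec x,z_0,\vec z)$ is
$\exists y\in V_{z_0}\,\varphi(y,\vec x,\vec z)$. This formula also
provides a witness $y\in V_i$ whenever there is a witness at all and
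$\vec x\in V_i$ with $i\in I$, so (I1) holds for $\ca$. Finally,
$\varphi^*(x,\vec\imath\,)$ is equivalent to
$\varphi(x,\vec\imath,\vec z)$ for any $\vec z$ from $I$ above
$\vec\imath$, and this gives (I2) and (I3) for $\ca$.
\end{proof}

We write $\hull(Y)$ for the set of members of $V_\kappa$ which are
definable in $\ca$ from members of $Y$, so that $\hull(Y)\prec\ca$. A
\emph{term} is a function definable in $\ca$ without parameters. The
next lemma applies equally to sets $Y'$ lying in a generic extension.

\begin{lem}\label{l.endext}
Suppose that $Y'\subseteq I$, $i\in I$ and $Y=Y'\cap i$. Then
$\hull(Y')\cap V_i=\hull(Y)$. Each $x\in\hull(Y')$ with $x\subseteq V_i$
has the form $x^*\cap V_i$, where $x^*\subseteq V_\kappa$ is definable
in $\ca$ from members of $Y$.
\end{lem}

\begin{proof}
We have $\hull(Y)\subseteq V_i$ by (I1). Let $x=\tau(\vec y,\vec z)$,
with $\vec y$ from $Y$ and $\vec z$ from $Y'\setminus i$. If $x\in V_i$
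then $x$ is the unique $a$ with $(a,\vec y)\in\varphi^*$, where
$\varphi$ is the formula $a=\tau(\vec y,\vec z)$. If $x\subseteq V_i$
then take $x^*=\set{a:(a,\vec y)\in\psi^*}$, where $\psi$ is the formula
$a\in\tau(\vec y,\vec z)$.
\end{proof}

The following lemma will allow us to split the coordinates of
$C(i,\lambda)$ into blocks which can be treated independently.

\begin{lem}\label{l.blocks}
Suppose that $i<\lambda$ are in $I$ and that $J$ is an infinite subset
of $I$ lying strictly between them. Then there is a family of exactly
$|J|$ pairwise disjoint nonempty subsets of $\lambda$, called
\emph{blocks}, such that
\begin{enumerate}
\item each block belongs to $\hull(\{i,\lambda\}\cup J)$ and has
cardinality at most $i$;
\item each $a\subseteq\lambda$ in $\hull(V_i\cup\{i,\lambda\}\cup J)$ of
cardinality at most $i$ is covered by finitely many blocks.
\end{enumerate}
\end{lem}

\begin{proof}
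We consider expressions $\tau(x,i,s,\lambda)$, where $\tau$ is a term,
$x\in V_i$, and $s=(\eta_1,\dots,\eta_n)$ is a tuple from $J$. Say that
$(\tau,x)$ \emph{ignores the $k$th place} if the value of
$\tau(x,i,z_1,\dots,z_n,z)$, for tuples from $I$ above $i$, does not
change when $z_k$ is moved within $I$ without changing the order. By
(I2) it is enough to check this for one tuple and one move. By (I3) it
is a definable property of $(x,i)$. We make two observations.

First, for each $\tau$ and $k$ there is a term $\tau'$ such that
\begin{equation}\label{e.drop}
\tau(x,i,s,\lambda)=\tau'(x,i,s\setminus\{\eta_k\},\lambda)
\end{equation}
whenever $(\tau,x)$ ignores the $k$th place. To see this, write
$u=(x,i,\eta_1,\dots,\eta_{k-1})$ and let $\varphi(u,\beta;z,\vec w)$ be
the formula $\tau(u,\beta,\vec w)=\tau(u,z,\vec w)$. If the $k$th place
is ignored then $(u,\eta_k)\in\varphi^*$. The least ordinal $\beta(u)$
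with $(u,\beta(u))\in\varphi^*$ is definable from $u$, so
$\beta(u)<\eta_k$ by (I1). Therefore
$\tau(u,\beta(u),\vec w)=\tau(u,\eta_k,\vec w)$ for
$\vec w=(\eta_{k+1},\dots,\eta_n,\lambda)$, and we can set
$\tau'(u,\vec w)=\tau(u,\beta(u),\vec w)$.

Second, if $\tau(x,i,s,\lambda)=\sigma(y,i,t,\lambda)$ and
$\eta_k\in s\setminus t$, then $(\tau,x)$ ignores the $k$th place.
Indeed, by (I2) the equation persists when $s\cup t\cup\{\lambda\}$ is
replaced by any tuple of the same length from $I$ above $i$. Choose such
a tuple with room to move the entry corresponding to $\eta_k$. Moving it
does not affect the right hand side.

Now set
\begin{align*}
A(s,\tau)&=\lambda\cap\set{\tau(x,i,s,\lambda):x\in V_i},\\
B(s,\tau)&=\lambda\cap\set{\tau(x,i,s,\lambda):x\in V_i\text{ and }
(\tau,x)\text{ ignores no place}}.
\end{align*}
Each $B(s,\tau)$ belongs to $\hull(\{i,\lambda\}\cup s)$. By the second
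observation $B(s,\tau)$ and $B(t,\sigma)$ are disjoint if $s\ne t$. By
equation~\eqref{e.drop} and induction on $|s|$, each $A(s,\tau)$ is
covered by finitely many sets $B(t,\sigma)$. For each $s$, enumerate the
terms of the appropriate arity as $\seq{\tau_m:m<\omega}$, and take as
blocks the nonempty sets of the form
$B(s,\tau_m)\setminus\bigcup_{l<m}B(s,\tau_l)$.

Each $\eta\in J$ lies in a block with $s=\{\eta\}$, so there are exactly
$|J|$ blocks. A nonempty set $a$ as in clause~(2) is the range of a
function on $i$ which belongs to the same hull. Hence $a$ is contained
in some $A(s,\tau)$, and so in finitely many blocks.
\end{proof}

\section{Proof of the main theorem}

\subsection*{Notation and Summary}

By lemma~\ref{l.wc} it only remains to prove clause~(2) of
theorem~\ref{t.main}. Fix a condition $p_0\in P$, an ordinal
$\mu_0<\kappa$ and a name $\dot f$ for a function from
$[\kappa]^{<\omega}$ to $\kappa$. Let $\ca_0$ be the structure on
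$V_\kappa$ with $\in$, a well ordering $\lhd$, a constant for $p_0$, the
relation $p\Vdash\dot f(s)=\beta$, and the relations
$p\Vdash\sigma\in\tau$ and $p\Vdash\sigma=\tau$ for names
$\sigma,\tau\in V_\kappa$. Let $\ca$ and $I$ be given by
lemma~\ref{l.indisc}. We may assume that $\min I>\mu_0$.

If $G\subseteq P$ is generic then we write $f=\dot f^G$, and
$X[G]=\set{\tau^G:\tau\in X}$ for $X\subseteq V_\kappa$. By
lemma~\ref{l.closure} we have $V_\kappa[G]=V_\kappa^{V[G]}$. Let
$\ca[G]$ be the structure on $V_\kappa[G]$ with $\in$ and predicates for
$G$, for $V_\kappa$ and for the relations of $\ca$. The forcing relation
for each formula of $\ca[G]$, with names in $V_\kappa$, is definable in
$\ca$ by the usual recursion from the atomic case.

\begin{defn}
Suppose that $X\prec\ca$, where $X$ may belong to $V[G]$. We say that
$G$ is \emph{generic over $X$} if $G\cap D\cap X\ne\emptyset$ for every
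dense $D\subseteq P$ which is definable in $\ca$ from members of $X$. A
set $Y\in V[G]$ is \emph{good} if it is a bounded subset of $I$ and $G$
is generic over $\hull(Y)$.
\end{defn}

\begin{prop}\label{p.generic}
If $G$ is generic over $X$ then $X[G]\prec\ca[G]$, $X[G]\cap V=X$, and
$X\cap\kappa$ is closed under $f$.
\end{prop}

\begin{proof}
For $\tau\in X$, the set of conditions which either force
$\neg\exists x\,\varphi(x,\tau)$ or force $\varphi(\sigma,\tau)$ for
some $\sigma\in V_\kappa$ is dense and definable from $\tau$. If
$p\in G\cap X$ is of the second kind then there is such a $\sigma$ in
$X$. This gives elementarity. The other two statements follow in the
same way, using the conditions which decide whether $\tau\in V$ and, if
so, its value, and the conditions which decide $\dot f(s)$.
\end{proof}

We will construct in $V[G]$ an increasing sequence
$\seq{Y_\xi:0<\xi<\kappa}$ of good sets. The hull of their union will be
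closed under $f$, and by lemma~\ref{l.endext} its intersection with
$\mu_0$ will be countable.

Limit stages present no problem, as a bounded union of good sets is
good. The difficulty is to continue after a limit stage. In order to add
a new indiscernible $i$ we need a condition in $Q(i,\lambda)$ which
meets all the dense sets of the new hull. The initial segments of this
condition must already be in the old hull, so they have to be prepared
in advance. We call the objects prepared for this purpose
\emph{threads}.

The thread which is used for the stationary subset of $i$ cannot be used
again, since that set does not reflect. So each stage needs a thread of
its own, and at stage $\xi$ we must preserve the threads belonging to
all later stages. We do this by writing them into the Cohen generic
added by $C(i,\lambda)$. There may be $2^{|\xi|}$ of them, and we obtain
enough coordinates by adding to the hull a set $J$ of indiscernibles
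between $i$ and $\lambda$. This is the reason for choosing $\lambda$
generically: it allows $\lambda$ itself to be a member of $I$.

Let $R$ be the set of sequences of length less than $\kappa$ of members
of $V_\kappa[G]$, ordered by extension.

\begin{defn}
Suppose that $Y$ is good and $X=\hull(Y)$. A family $\seq{b_z:z\in W}$
of members of $R$, each of length $\sup(X\cap\kappa)$, is a \emph{family
of threads for $X$} if
\begin{enumerate}
\item $b_z\restrict\gamma\in X[G]$ for all $z\in W$ and
$\gamma\in X\cap\kappa$;
\item whenever $z_1,\dots,z_n\in W$ are distinct and $D\subseteq R^n$ is
a dense open set definable in $\ca[G]$ from members of $X[G]$, there is
$\gamma\in X\cap\kappa$ such that
$(b_{z_1}\restrict\gamma,\dots,b_{z_n}\restrict\gamma)\in D$.
\end{enumerate}
\end{defn}

Clause~(2) implies that threads with distinct indices are distinct.

\subsection*{The construction of the sets $Y_\xi$}

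The set $\hull(\emptyset)$ is countable and contains $p_0$. Choose a
descending sequence of conditions in $\hull(\emptyset)$, starting with
$p_0$, which meets every dense set definable in $\ca$ without
parameters, and let $p^*$ be a lower bound. We will show that $p^*$
forces clause~(2) of the main theorem for $\dot f$ and $\mu_0$. Let $G$
be generic with $p^*\in G$, so that $\emptyset$ is good. We work in
$V[G]$.

The next lemma decides which thread is used up at which stage. It is an
instance of a familiar property of ordinals below the first subtle
cardinal (compare \cite{friedman}).

\begin{lem}\label{l.guide}
There are functions $v_\xi\colon\xi\to20$, for $0<\xi<\kappa$, such that
$v_\xi\restrict\zeta\ne v_\zeta$ whenever $0<\zeta<\xi<\kappa$.
\end{lem}

\begin{proof}
We assign to each $\xi$ one of five types, an ordinal $m(\xi)<\xi$ and a
set $A(\xi)\subseteq\xi$. The ordinals $1$ and $\omega$ each have a type
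of their own, with $m(\xi)=0$ and $A(\xi)=\emptyset$. The other three
types are as follows.
\begin{enumerate}
\item If $\cof\xi<\xi$ then $m(\xi)=\cof\xi$, and $A(\xi)$ is cofinal in
$\xi$ with order type $m(\xi)$. This includes the successor ordinals
above $1$.
\item If $\xi$ is regular and uncountable but not inaccessible then
$m=m(\xi)$ is the least cardinal with $2^m\ge\xi$. The set $A(\xi)$ is
the image of $\xi$ under an injection from the ordinal $2^m+1$ into
$\mathcal P(m)$ which depends only on $m$.
\item If $\xi$ is inaccessible then $m(\xi)=0$, and $A(\xi)$ is a
nonreflecting stationary subset of $\xi$, as given by lemma~\ref{l.wc}.
\end{enumerate}
Let $v_\xi(\gamma)$ code the type of $\xi$, whether $\gamma=m(\xi)$, and
whether $\gamma\in A(\xi)$. If $v_\xi\restrict\zeta=v_\zeta$ with
$\zeta<\xi$, then $\xi$ and $\zeta$ have the same type,
$m(\xi)=m(\zeta)$, and $A(\xi)\cap\zeta=A(\zeta)$. This is impossible
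for each type.
\end{proof}

For $0<\xi<\kappa$ let
\[ T_\xi=\set{x\in{}^\xi\omega:x\restrict\zeta\ne v_\zeta
   \text{ whenever }0<\zeta<\xi}. \]
Then $v_\xi\in T_\xi$ and $|T_\xi|<\kappa$. The set $T_\xi$ is infinite,
since it contains the constant functions with values at least $20$.

We define by recursion good sets $Y_\xi$, together with families
$\seq{b^\xi_x:x\in T_\xi}$ of threads for $X_\xi=\hull(Y_\xi)$. We
require that for $\zeta<\xi$ the set $Y_\xi$ is a proper end extension
of $Y_\zeta$, and that $b^\zeta_{x\restrict\zeta}\subseteq b^\xi_x$ for
all $x\in T_\xi$.

\begin{case}{1}{$\xi=1$}
Set $Y_1=\emptyset$. Since $X_1[G]$ and $T_1$ are countable, there are
only countably many pairs consisting of a tuple of indices and a dense
open set to be met. We meet them one at a time, extending finitely many
sequences within $X_1[G]$ at each step, and take unions.
\end{case}

\begin{case}{2}{$\xi$ is a limit ordinal}
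Set $Y_\xi=\bigcup_{\zeta<\xi}Y_\zeta$ and
$b^\xi_x=\bigcup_{\zeta<\xi}b^\zeta_{x\restrict\zeta}$. The set $Y_\xi$
is bounded because $\kappa$ is regular. Any finitely many parameters
from $X_\xi[G]$ lie in $X_\zeta[G]$ for some $\zeta<\xi$, and any
finitely many distinct members of $T_\xi$ have distinct restrictions to
some $\zeta<\xi$. Hence $Y_\xi$ is good and we have a family of threads
for $X_\xi$.
\end{case}

\begin{case}{3}{$\xi=\zeta+1$ with $\zeta>0$}
We use two lemmas, whose proofs are given in the next subsection. The
first extends the hull at the cost of one thread.

\begin{lem}\label{l.absorb}
Suppose that $Y$ is good, that $\seq{b_z:z\in W}$ is a family of threads
for $\hull(Y)$ with $\omega\le|W|<\kappa$, and that $z^*\in W$. Then
there is a good set $Y'$ which properly end extends $Y$ and has a
largest member $\lambda$, such that for each $z\ne z^*$ the thread $b_z$
has an extension $b^+_z\in R\cap\hull(Y')[G]$ of rank less than
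$\lambda$.
\end{lem}

The second produces threads for the new hull.

\begin{lem}\label{l.split}
Suppose that $Y'$ is good and has a largest member $\lambda$. Let $U$ be
the set of members of $R\cap\hull(Y')[G]$ of rank less than $\lambda$.
Then there is a family $\seq{b_{u,k}:(u,k)\in U\times\omega}$ of threads
for $\hull(Y')$ such that $u\subseteq b_{u,k}$ for all $u$ and $k$.
\end{lem}

Apply lemma~\ref{l.absorb} to $Y_\zeta$ and its family of threads, with
$z^*=v_\zeta$, and let $Y_\xi$ be the resulting set $Y'$. The members of
$T_\xi$ are the sequences $x\cat k$ with
$x\in T_\zeta\setminus\{v_\zeta\}$ and $k<\omega$. Let
$b^\xi_{x\cat k}$ be the thread $b_{u,k}$ given by lemma~\ref{l.split}
for $u=b^+_x$. The sequences $b^+_x$ are distinct, so this is a family
of threads for $X_\xi$.
\end{case}

This completes the construction. Set
$Z=\kappa\cap\bigcup_{\xi}X_\xi$. Then $|Z|=\kappa$, and $Z$ is closed
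under $f$ by proposition~\ref{p.generic}. By lemma~\ref{l.endext}
applied with $i=\min I$, the set $Z\cap\mu_0$ is contained in
$\hull(\emptyset)$ and hence is countable. Thus the main theorem will
follow once the two lemmas are proved.

\subsection*{Proof of lemmas~\ref{l.absorb} and~\ref{l.split}}

We begin with the easier of the two.

\begin{proof}[Proof of lemma~\ref{l.split}]
Set $X'=\hull(Y')$. Fix an enumeration of the formulas. Let $\cd_n$ be
the family of dense open subsets of the powers $R^m$, for $m\le n$,
which are defined in $\ca[G]$ by one of the first $n$ formulas from
$\lambda$ and a member of $V_\lambda$. Every member of $X'[G]$ is
definable in $\ca[G]$ from $\lambda$ and a member of $V_\lambda$. So
every dense open set definable from members of $X'[G]$ belongs to some
$\cd_n$.

Let $W=(R\cap V_\lambda^{V[G]})\times\omega$, which is a member of
$X'[G]$. We choose functions $g_n\colon W\to R$ in $X'[G]$, starting
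with $g_0(u,k)=u$. We require that $g_n(z)\subseteq g_{n+1}(z)$ for all
$z$, and that
\[ (g_{n+1}(z_1),\dots,g_{n+1}(z_m))\in D \]
whenever $z_1,\dots,z_m\in W$ are distinct and $D\in\cd_n$ is a subset
of $R^m$. There are fewer than $\kappa$ such requirements, and $R$ is
closed under unions of chains of length less than $\kappa$, so a
suitable function $g_{n+1}$ exists in $V_\kappa[G]$. The requirements
involve only finitely many formulas, so by proposition~\ref{p.generic}
there is one in $X'[G]$.

For $(u,k)\in U\times\omega$ set $b_{u,k}=\bigcup_n g_n(u,k)$. Each
$g_n(u,k)$ belongs to $X'[G]$. For $\gamma\in X'\cap\kappa$ the
sequences of length at least $\gamma$ form a set in some $\cd_n$, so
$b_{u,k}$ has length $\sup(X'\cap\kappa)$. Both clauses in the
definition of a family of threads now follow.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.absorb}]
This is a density argument in $V$. We may assume that $W=\mu+1$ for an
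infinite ordinal $\mu<\kappa$, and that $z^*=\mu$. The set $Y$ and the
family $\seq{b_\nu:\nu\le\mu}$ have names in $V_\kappa$. Let $p$ be any
condition which forces the hypothesis of the lemma for these names. It
is enough to find $q\le p$ which forces the conclusion.

Choose $i\in I$ so that $p$, $\mu$ and the two names are in $V_i$. Thus
$p\in P_i$ and the names are $P_i$-names. Let $J$ be a subset of $I$
above $i$ of order type $\mu$, and let $\lambda\in I$ be above $J$.
Enumerate the blocks of lemma~\ref{l.blocks}, without repetitions, as
$\seq{B_\nu:\nu<\mu}$. Let $h_\nu$ be the $\lhd$-least bijection from
$i$ onto $B_\nu\times i$, so that $h_\nu\in\hull(\{i,\lambda\}\cup J)$.
The condition $q$ will have the form
\[ q=p\cup\{(i,(\lambda,\dot q_i))\}\cup t. \]

To define $\dot q_i$, work in an extension $V[G_i]$ by $P_i$. Let $R_i$
be the set of sequences of length less than $i$ from $V_i^{V[G_i]}$.
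Define $d\colon R_i\to S(i)$ by recursion on the length, setting
$d(\emptyset)=\emptyset$, taking unions at limits, and setting
\[
d(u\cat x)=\begin{cases}
x&\text{if $x\in S(i)$ and $x$ extends $d(u)\cat0$,}\\
d(u)\cat0&\text{otherwise.}
\end{cases}
\]
The values at limits are in $S(i)$, as for marked sequences. Let
$\dot q_i$ name the pair
\begin{equation}\label{e.master}
q_i=\Bigl(d(b_\mu),\ \bigcup_{\nu<\mu}b_\nu\circ h_\nu^{-1}\Bigr)
\end{equation}
if $p\in G_i$, and the trivial condition otherwise. The family of
threads belongs to $V_i^{V[G_i]}$ and the blocks are disjoint, so $q_i$
is a condition in $Q(i,\lambda)$.

To define $t$, work in $V$ with tails over $P_{i,\lambda}$. Let $\cd_n$
now be the family of dense open subsets of $P$ which are defined in
$\ca$ by one of the first $n$ formulas from $\lambda$ and a member of
$V_\lambda$. Then $|\cd_n|\le\lambda$. Set $t_0=\emptyset$, and use
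lemma~\ref{l.closure}(2) to let $t_{n+1}$ be the $\lhd$-least tail
$\le^*t_n$ which reduces every member of $\cd_n$. Each $t_n$ belongs to
$\hull(\{i,\lambda\})$. Let $t$ be a $\le^*$-lower bound of the tails
$t_n$.

Now let $G$ be any generic filter containing $q$. Write $G_i=G\cap P_i$,
and let $H$ be the filter on $Q(i,\lambda)$ given by $G$, so that
$q_i\in H$. Since $Y\subseteq i$, the set
\[ Y'=Y\cup\{i\}\cup J\cup\{\lambda\} \]
end extends $Y$. Set $X=\hull(Y)$ and $X'=\hull(Y')$. We show that $Y'$
is good by considering in turn the forcing below $i$, at $i$, and above
$\lambda$.

\begin{claim}\label{c.below}
$G_i\cap D\cap X'\ne\emptyset$ for every dense subset $D\in X'$ of $P_i$.
\end{claim}

\begin{proof}
By lemma~\ref{l.endext} we have $D=D^*\cap V_i$, where $D^*$ is
definable from members of $Y$. By (I1), $D^*$ is a dense subset of $P$.
Since $Y$ is good there is a condition in $G\cap D^*\cap X$, and this
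condition is in $D$ because $X\subseteq V_i$.
\end{proof}

Write $X'[G_i]$ for the set of values of the $P_i$-names in $X'$. As in
proposition~\ref{p.generic}, claim~\ref{c.below} implies that
\begin{equation}\label{e.elem}
X'[G_i]\prec(V_\kappa^{V[G_i]},\in,V_\kappa)
\quad\text{and}\quad X'[G_i]\cap V=X'.
\end{equation}
Also $G$ is generic over $V_i$, by (I1) and the genericity of $G_i$.
Hence
\begin{equation}\label{e.vi}
V_i^{V[G_i]}=V_i[G]\prec\ca[G],
\end{equation}
and $R_i$ is the interpretation of $R$ in $V_i[G]$.

\begin{claim}\label{c.at}
$H\cap D\cap X'[G_i]\ne\emptyset$ for every dense open subset
$D\in X'[G_i]$ of $Q(i,\lambda)$.
\end{claim}

\begin{proof}
Let $A\in X'[G_i]$ be a maximal antichain contained in $D$. Then
$|A|\le i$. Since $|P_i|=i$, there is a set $a\subseteq\lambda$ in $V$,
of cardinality at most $i$ there, such that $\dom c\subseteq a\times i$
for all $(s,c)\in A$. By \eqref{e.elem} we can take $a\in X'$. By
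lemma~\ref{l.blocks} the set $a$ is covered by finitely many distinct
blocks $B_{\nu_1},\dots,B_{\nu_n}$. Define
$\psi\colon R_i^{n+1}\to Q(i,\lambda)$ by
\[ \psi(u_0,\dots,u_n)=
\Bigl(d(u_0),\ \bigcup_{1\le k\le n}u_k\circ h_{\nu_k}^{-1}\Bigr), \]
and let $E$ be the set of $\vec u$ such that $\psi(\vec u)$ extends a
member of $A$. Both $\psi$ and $E$ belong to $X'[G_i]$.

The set $E$ is open because $\psi$ preserves order. To see that it is
dense, let $\vec u$ be given. The condition $\psi(\vec u)^+$ is
compatible with a member of $A$, and there is a common extension $(s,c)$
with $\dom c\subseteq\bigcup_k B_{\nu_k}\times i$. Set $u'_0=u_0\cat s$,
so that $d(u_0')=s$. For $k\ge1$ let $u'_k\in R_i$ extend the partial
function $c\circ h_{\nu_k}$, whose domain is bounded in $i$. Then
$\vec u\,'$ extends $\vec u$ and $\psi(\vec u\,')\le(s,c)$, so
$\vec u\,'\in E$.

Every member of $E$ has a name in $V_i$, so $E$ has a name
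$\dot E\in X'$ with $\dot E\subseteq V_i$. By lemma~\ref{l.endext} we
have $\dot E=\dot E^*\cap V_i$, where $\dot E^*$ is definable in $\ca$
from members of $Y$. The set
\[ E^*=\set{\tau^G:(\tau,r)\in\dot E^*\text{ for some }r\in G} \]
is definable in $\ca[G]$ from members of $X$, and the same definition
gives $E$ in $V_i[G]$. By \eqref{e.vi}, $E^*$ is a dense open subset of
$R^{n+1}$ and $E^*\cap V_i[G]=E$.

Since the $b_\nu$ form a family of threads for $X$, there is
$\gamma\in X\cap\kappa$ such that
\[ \vec u=(b_\mu\restrict\gamma,\ b_{\nu_1}\restrict\gamma,\dots,
b_{\nu_n}\restrict\gamma)\in E^*. \]
Now $\vec u\in X[G]$, and $X[G]$ is contained in both $V_i[G]$ and
$X'[G_i]$. Hence $\vec u\in E$ and $\psi(\vec u)\in D\cap X'[G_i]$.
Finally $q_i\le\psi(\vec u)$ by \eqref{e.master}, so $\psi(\vec u)\in H$.
\end{proof}

\begin{claim}\label{c.above}
$G$ is generic over $X'$.
\end{claim}

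\begin{proof}
By elementarity it is enough to consider a dense open set
$D\subseteq P$ definable from members of $X'$. Since
$Y'\setminus\{\lambda\}\subseteq\lambda$, we have $D\in\cd_n$ for some
$n$. Then
\[ D'=\set{r\in P_{i,\lambda}:r\cup t_{n+1}\in D} \]
is a dense subset of $P_{i,\lambda}$ and belongs to $X'$. The conditions
in $Q(i,\lambda)$ which extend $(\dot q^r_i)^{G_i}$ for some $r\in D'$
with $r\restrict i\in G_i$ form a dense open set in $X'[G_i]$. By
claim~\ref{c.at} one of them lies in $H\cap X'[G_i]$, and by
\eqref{e.elem} the corresponding $r$ can be taken in $X'$. Then
$r\in G$. Since $q\le e_{i,\lambda}\cup t_{n+1}$, it follows that
$r\cup t_{n+1}\in G\cap D\cap X'$.
\end{proof}

Thus $Y'$ is good. Let $c_H\colon\lambda\times i\to V_i^{V[G_i]}$ be the
function added by $C(i,\lambda)$. It has a name definable from $i$ and
$\lambda$, so $c_H\in X'[G]$. For $\nu<\mu$ set
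$b^+_\nu=c_H\circ h_\nu$. This is a sequence of length $i$ in $X'[G]$,
its rank is less than $\lambda$, and it extends $b_\nu$ by
\eqref{e.master}. So $q$ forces the conclusion of lemma~\ref{l.absorb}.
\end{proof}

With both lemmas established, the proof of theorem~\ref{t.main} is
finished.

\section{Some questions}

The construction depends on the sequence given by lemma~\ref{l.guide},
and no such sequence exists if $\kappa$ is subtle. It therefore leaves
open whether a stronger property which is compatible with $V=L$ can
close the gap between \jonson{} and Ramsey cardinals.

\begin{question}
Is every ineffable \jonson{} cardinal Ramsey?
\end{question}

The Cohen subsets which preserve the threads make the generalized
continuum hypothesis fail cofinally below $\kappa$, and we do not know
whether this can be avoided.

\begin{question}
Is it consistent with GCH that the least weakly compact cardinal is
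\jonson? If so, is a Ramsey cardinal still enough?
\end{question}

\end{document}
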